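\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\DblCat}{\mathsf{DblCat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Simp}{\mathsf{\Delta}}
\newcommand{\Simpop}{\Simp^{\mathrm{op}}}
\newcommand{\sCat}{\Cat^{\Simpop}}
\newcommand{\ssSet}{\sSet^{\Simpop}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
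\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}

\newlist{rome}{enumerate}{2}
\setlist[rome]{label=\textup{(\roman*)},leftmargin=0.95cm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{A short proof that double categories model $(\infty,1)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guetta--Moser that double categories carry a model structure presenting the homotopy theory of $(\infty,1)$-categories. We show that attaching a Thomason cell to a double category, inside the category of simplicial objects in categories, gives a double category again. The model structure is then obtained by restriction, and cofibrant replacement provides a homotopy inverse to the double nerve. The proof uses neither the model structure of Fiore--Paoli--Pronk nor Horel's rigidification theorem.
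\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rezk's model structure for complete Segal spaces \cite{Rezk}, on the category $\ssSet$ of simplicial spaces, is one of the standard presentations of the homotopy theory of $(\infty,1)$-categories. The double nerve
\[ \bN\colon \DblCat\to\ssSet \]
exhibits double categories as simplicial spaces of a very rigid kind: each level is the nerve of a category, and the Segal maps are isomorphisms.

Taken separately, these two conditions cost nothing homotopically. For the first, this follows from Thomason's model structure on $\Cat$ \cite{Thomason}. For the second, it is Horel's rigidification theorem for categories internal to simplicial sets \cite{Horel}. Guetta and Moser proved in \cite[Theorem A]{GM} that both conditions can be imposed at once.

\begin{theoremA}[Guetta--Moser]\label{thm:A}
The category $\DblCat$ has a left proper, combinatorial model structure whose weak equivalences are the double functors sent by $\bN$ to weak equivalences of Rezk's model structure for complete Segal spaces. The functor $\bN$ induces an equivalence between the underlying $\infty$-categories of these two model categories.
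\end{theoremA}

Their proof, which is the only one known to us, starts from a model structure on $\DblCat$ due to Fiore--Paoli--Pronk \cite[Theorem 7.13]{FPP}. To localize it, they establish left properness, by computing certain pushouts in $\DblCat$ through an induction on pasting arrangements of squares. To identify its homotopy theory, they compare it with Horel's model structure, using the theory of test categories.

The purpose of this paper is to replace all three ingredients with one elementary statement. We regard $\DblCat$ as a full subcategory of $\sCat$, and we write $\sCat_\proj$ for the projective model structure associated with Thomason's model structure on $\Cat$.

\begin{theoremA}\label{thm:B}
If $X\to Y$ is a cofibration in $\sCat_\proj$ and $X$ is a double category, then $Y$ is a double category. In particular, all cofibrant objects of $\sCat_\proj$ are double categories.
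\end{theoremA}

Besides Theorem~\ref{thm:B}, we only need Thomason's theorem, Kan's functor $\Ex$, and general facts about model categories, all of which are also used in \cite{GM}. The argument applies to every left Bousfield localization of simplicial spaces. It recovers the four model structures of \cite{GM}, including their fibrations and their Quillen equivalences with simplicial spaces; see Theorem~\ref{thm:main}. We do not revisit the other results of that paper, such as the formula for homotopy colimits.

Several ideas below have precedents. Rigidifying by showing that cofibrant objects are already strict is Horel's strategy for simplicial sets \cite[\S\S4--5]{Horel}; see also \cite{CH}. Thomason showed that cofibrant categories are posets \cite[Proposition 5.7]{Thomason}, and his model structure was restricted to posets by Raptis \cite{Raptis} and to acyclic categories by Bruckner \cite{Bruckner}. The closest results to Theorem~\ref{thm:B} are \cite[Theorem 10.7]{FPP} and its extension in \cite[\S3.2]{GM}, which say that the inclusion $\DblCat\to\sCat$ preserves certain pushouts. Our Proposition~\ref{prop:cell} is equivalent to a case of the latter. What we add is a proof of it that never computes a colimit of double categories, and the observation that it makes the other ingredients unnecessary.

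\subsection*{Overview of the proof of \texorpdfstring{Theorem~\ref{thm:A}}{Theorem A}}

There are two steps. The first is Theorem~\ref{thm:B}, proven in Sections~\ref{sec:cells} and~\ref{sec:proj}. A simplicial object in $\Cat$ is a double category exactly when its simplicial sets of objects and of morphisms are nerves of categories. Each generating cofibration of Thomason's model structure is the inclusion of a poset into a cone with a collar, and a pushout along it is easy to write down. Attaching a cell to a double category turns out to add, to each of the two simplicial sets, a disjoint union of pullbacks of nerves. Both therefore remain nerves.

The second step, in Section~\ref{sec:model}, is formal. By Theorem~\ref{thm:B}, factoring a double functor in $\sCat_\proj$, or in any of its left Bousfield localizations, never leads outside $\DblCat$. Each of these model structures thus restricts to $\DblCat$. As all cofibrant objects lie in $\DblCat$, the homotopy theory is unchanged.

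\section{Preliminaries on model categories}

This section contains the two formal facts that we need. In Section~\ref{sec:restrict} we restrict a model structure to a subcategory, and in Section~\ref{sec:localize} we localize a Quillen equivalence.

\subsection{Restricted model structures}\label{sec:restrict}

We first name the property appearing in Theorem~\ref{thm:B}.

\begin{defn}
A full subcategory $\sD$ of a model category $\sM$ is \textbf{closed under cofibrations} if it contains the initial object of $\sM$, as well as the target of every cofibration whose source is in $\sD$.
\end{defn}

\begin{prop}\label{prop:restrict}
Let $\sM$ be a left proper, combinatorial model category, and let $\sD\subseteq\sM$ be a reflective, locally presentable, full subcategory that is closed under cofibrations. Then the cofibrations, fibrations, and weak equivalences of $\sM$ between objects of $\sD$ form a left proper, combinatorial model structure on $\sD$, and the inclusion $\sD\to\sM$ is a right Quillen equivalence.
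\end{prop}

\begin{proof}
The category $\sD$ is complete and cocomplete. The $2$-out-of-$3$, retract, and lifting axioms pass to any full subcategory. Both factorizations in $\sM$ of a map of $\sD$ begin with a cofibration, and so take place in $\sD$. Hence $\sD$ is a model category. Likewise, the pushout in $\sM$ of a cofibration of $\sD$ along a map of $\sD$ lies in $\sD$, so $\sD$ inherits left properness.

Let $L\colon\sM\to\sD$ be the reflection. By adjunction, it sends generating sets of (trivial) cofibrations of $\sM$ to generating sets for $\sD$, and it is left Quillen. A cofibrant object $X$ of $\sM$ lies in $\sD$, so the unit $X\to LX$ is invertible. A map $LX\to A$ in $\sD$ is therefore a weak equivalence exactly when its adjunct $X\to A$ is one.
\end{proof}

\subsection{Localized model structures}\label{sec:localize}

We write $Q$ for a cofibrant replacement functor. The two parts of the next theorem are \cite[Theorem 4.7]{Barwick} and \cite[Theorem 3.3.20]{Hirschhorn}.

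\begin{theorem}\label{thm:loc}
Let $\sM$ and $\sN$ be left proper, combinatorial model categories, and let $S$ be a set of maps in $\sM$.
\begin{rome}
\item The left Bousfield localization $\sM_S$ exists, and is left proper and combinatorial. It has the same cofibrations as $\sM$, and its weak equivalences are the $S$-local equivalences, which include the weak equivalences of $\sM$.
\item A Quillen equivalence $F\colon\sM\rightleftarrows\sN\colon U$ is also a Quillen equivalence between $\sM_S$ and the localization of $\sN$ at $FQ(S)$. We denote this localization by $\sN_S$.
\end{rome}
\end{theorem}

Parts (ii) and (iii) of the following consequence are known; see \cite[\S1.3]{Horel} and \cite[\S2.3]{GM}. We give a direct argument.

\begin{prop}\label{prop:loc}
In Theorem~\ref{thm:loc}\,\textup{(ii)}, assume that $U\colon\sN\to\sM$ preserves and reflects weak equivalences.
\begin{rome}
\item The natural maps $QX\to UFQX$ and $FQUY\to Y$ are weak equivalences in $\sM$ and $\sN$, respectively, for all $X\in\sM$ and $Y\in\sN$.
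\item The functor $U\colon\sN_S\to\sM_S$ preserves and reflects weak equivalences.
\item If $U\colon\sN\to\sM$ reflects fibrations, then so does $U\colon\sN_S\to\sM_S$.
\end{rome}
\end{prop}

\begin{proof}
(i) For $Z$ cofibrant and $Y$ fibrant, a map $FZ\to Y$ is a weak equivalence exactly when its adjunct is. Since $U$ preserves weak equivalences, composing with a fibrant replacement extends this to arbitrary $Y$. Apply it to the identity of $FQX$ and to the adjunct of $QUY\to UY$.

(ii) By (i), a map $f$ is a weak equivalence in $\sN_S$ if and only if $FQUf$ is. The left Quillen equivalence $F\colon\sM_S\to\sN_S$ preserves and reflects weak equivalences between cofibrant objects \cite[Lemma 1.1.12 and Corollary 1.3.16]{Hovey}. So this holds if and only if $QUf$, or equivalently $Uf$, is a weak equivalence in $\sM_S$.

(iii) Let $f\colon Y\to Z$ be such that $Uf$ is a fibration in $\sM_S$. Then $Uf$ is a fibration in $\sM$, so $f$ is a fibration in $\sN$. Write $f=pi$, with $i$ a trivial cofibration and $p$ a fibration in $\sN_S$. By (ii), $Ui$ is a weak equivalence between fibrant objects of the slice $\sM_S/UZ$. The trivial fibrations of $\sM_S$ are those of $\sM$, so $Ui$ is a weak equivalence in $\sM$ by Ken Brown's lemma \cite[Lemma 1.1.12]{Hovey}. Thus $i$ is a trivial cofibration in $\sN$ and lifts against $f$. This makes $f$ a retract of $p$.
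\end{proof}

\section{The horizontal nerve and cell attachments}\label{sec:cells}

No homotopy theory is used in this section. In Section~\ref{sec:nerve} we give a criterion for a simplicial object in $\Cat$ to be a double category. In Section~\ref{sec:attach} we check that it is stable under attaching cones.

\subsection{The horizontal nerve}\label{sec:nerve}

A double category $\bA$ is a category internal to $\Cat$, and its \textbf{horizontal nerve} is the simplicial object $[m]\mapsto\bA_1\times_{\bA_0}\dots\times_{\bA_0}\bA_1$. As for internal categories in any category with pullbacks, this construction is fully faithful, and its essential image consists of the $X\in\sCat$ whose Segal maps
\[ X_m\to X_1\times_{X_0}\dots\times_{X_0}X_1,\qquad m\geq2, \]
are isomorphisms. From now on we identify $\DblCat$ with this full subcategory of $\sCat$. The \textbf{double nerve} $\bN$ is then the restriction of the functor $N_*\colon\sCat\to\ssSet$ that applies the usual nerve $N\colon\Cat\to\sSet$ levelwise.

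\begin{notation}
For $X\in\sCat$, we write $\Ob X$ and $\Mor X$ for the simplicial sets $[m]\mapsto\Ob(X_m)$ and $[m]\mapsto\Mor(X_m)$. For a simplicial set $K$ and a category $\sC$, the object $K\boxtimes\sC$ of $\sCat$ is given by $[m]\mapsto K_m\times\sC$.
\end{notation}

We call a simplicial set a \textbf{nerve} if it is isomorphic to the nerve of a category, that is, if its Segal maps are bijective. Nerves are closed under pullbacks and coproducts, since $N$ is fully faithful and preserves both.

\begin{lemma}\label{lem:criterion}
An object $X$ of $\sCat$ is a double category if and only if $\Ob X$ and $\Mor X$ are nerves. The subcategory $\DblCat\subseteq\sCat$ is reflective, locally presentable, and closed under filtered colimits and retracts.
\end{lemma}

\begin{proof}
The functors $\Ob,\Mor\colon\Cat\to\Set$ preserve limits and jointly reflect isomorphisms, which gives the first claim. It says that $\DblCat$ consists of the objects orthogonal to the maps $\Sp[m]\boxtimes[k]\to\Simp[m]\boxtimes[k]$, for $m\geq2$ and $k\in\{0,1\}$, where $\Sp[m]\subseteq\Simp[m]$ is the spine. These are maps between finitely presentable objects of a locally finitely presentable category, and any such orthogonality class has the stated properties; see \cite[Theorem 1.39]{AR}.
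\end{proof}

\subsection{Cell attachments}\label{sec:attach}

Our cells have the following shape.

\begin{defn}
Let $P$ be a poset, and let $P_\bot$ be obtained from $P$ by adding a new least element $\bot$. The \textbf{collared cone} on $P$ is the subposet
\[ \Cone(P)\coloneqq(P_\bot\times[1])\setminus\{(\bot,0)\} \]
of the product $P_\bot\times[1]$. We include $P$ into $\Cone(P)$ as $P\times\{0\}$.
\end{defn}

The next lemma is a simple case of the known description of pushouts along Dwyer maps; see for instance \cite[Construction 1.2]{Schwede}. We prove it directly.

\begin{lemma}\label{lem:pushout}
Let $P$ be a poset, $C$ a set, and $f\colon C\times P\to\sA$ a functor. The pushout $\sB$ in $\Cat$ of $f$ and the inclusion $C\times P\to C\times\Cone(P)$ satisfies
\begin{align*}
\Ob\sB&\cong\Ob\sA\amalg(C\times\Ob P_\bot),\\
\Mor\sB&\cong\Mor\sA\amalg(C\times\Mor P_\bot)\amalg\coprod_{p\in P}\bigl(\Mor\sA\times_{\Ob\sA}C\bigr),
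\end{align*}
naturally in $(C,\sA,f)$. The pullback indexed by $p$ is formed along the target map and $f(-,p)$.
\end{lemma}

\begin{proof}
We construct $\sB$ and check its universal property. Start from $\sA\amalg(C\times P_\bot)$. For all $c\in C$, $p\in P$, and $\alpha\colon a\to f(c,p)$ in $\sA$, add a morphism $[\alpha,c,p]\colon a\to(c,p)$. The only new composites are with morphisms $\gamma\colon a'\to a$ of $\sA$ and with relations $p\leq p'$ of $P$, and we set
\[ [\alpha,c,p]\circ\gamma\coloneqq[\alpha\gamma,c,p],\qquad (c,p\leq p')\circ[\alpha,c,p]\coloneqq[f(c,p\leq p')\circ\alpha,c,p']. \]
As $f$ is a functor, this defines a category $\sB$. It has the stated objects and morphisms.

A functor $\sB\to\sE$ amounts to two functors and a natural transformation
\[ g\colon\sA\to\sE,\qquad h\colon C\times P_\bot\to\sE,\qquad\theta\colon gf\Rightarrow h|_{C\times P}. \]
Indeed, $\theta_{c,p}$ is the image of $[\id,c,p]$, the image of $[\alpha,c,p]$ is then forced to be $\theta_{c,p}\circ g(\alpha)$, and compatibility with the second composition rule is the naturality of $\theta$.

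On the other hand, $\Cone(P)$ is the union of the subposets $P\times[1]$ and $P_\bot\times\{1\}$. Both are upward closed, so every chain lies in one of them. A functor $C\times\Cone(P)\to\sE$ extending $gf$ therefore amounts to a pair $(h,\theta)$ as above. Hence $\sB$ is the pushout, and the construction and its universal property are natural in $(C,\sA,f)$.
\end{proof}

Reading these formulas levelwise gives the key fact.

\begin{prop}\label{prop:cell}
Let $P$ be a poset and $n\geq0$. Consider a pushout square in $\sCat$
\[
\begin{tikzcd}
{\Simp[n]\boxtimes P}\arrow[r,"f"]\arrow[d,hook] & X\arrow[d]\\
{\Simp[n]\boxtimes\Cone(P)}\arrow[r] & Y.
\end{tikzcd}
\]
If $X$ is a double category, then so is $Y$.
\end{prop}

\begin{proof}
Pushouts in $\sCat$ are computed levelwise. Lemma~\ref{lem:pushout}, applied with $C=\Simp[n]_m$ and $\sA=X_m$, thus gives isomorphisms of simplicial sets
\begin{align*}
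\Ob Y&\cong\Ob X\amalg\coprod_{\Ob P_\bot}\Simp[n],\\
\Mor Y&\cong\Mor X\amalg\coprod_{\Mor P_\bot}\Simp[n]\amalg\coprod_{p\in P}\bigl(\Mor X\times_{\Ob X}\Simp[n]\bigr).
\end{align*}
The simplicial sets $\Ob X$, $\Mor X$, and $\Simp[n]$ are nerves, and nerves are closed under pullbacks and coproducts. So $\Ob Y$ and $\Mor Y$ are nerves, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{The projective model structure}\label{sec:proj}

We state Thomason's theorem in Section~\ref{sec:Thomason}. In Section~\ref{sec:cof} we recognize his generating cofibrations as collared cones, and Theorem~\ref{thm:B} follows.

\subsection{Thomason's model structure}\label{sec:Thomason}

Let $c$ be the left adjoint of $N$, and let $\Sd\dashv\Ex$ be the barycentric subdivision adjunction on $\sSet$. There is a natural weak homotopy equivalence $K\to\Ex K$, due to Kan; see \cite[Theorem III.4.6]{GJ}.

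The following classical theorem is due to Thomason \cite[Theorem 4.9 and \S5]{Thomason}, with a correction by Cisinski \cite{CisinskiDwyer}. The Quillen equivalence rests on work of Fritsch--Latch \cite{FL}. See also \cite[Theorem 5.2.12]{Cisinski}.

\begin{theorem}\label{thm:Thomason}
The category $\Cat$ has a left proper, combinatorial model structure in which a functor is a weak equivalence, or a fibration, exactly when its image under $\Ex^2N$ is one in the Kan--Quillen model structure. Its cofibrations are generated by the maps $c\Sd^2\partial\Simp[k]\to c\Sd^2\Simp[k]$, for $k\geq0$, and the adjunction $c\Sd^2\dashv\Ex^2N$ is a Quillen equivalence.
\end{theorem}

We now pass to simplicial objects, where weak equivalences and fibrations are defined levelwise. By \cite[Theorems 11.6.1, 11.6.5, and 13.1.14]{Hirschhorn}, this has the following effect.

\begin{cor}\label{cor:proj}
The projective model structures $\ssSet_\proj$ and $\sCat_\proj$ exist, and are left proper and combinatorial. The functors $F\coloneqq(c\Sd^2)_*$ and $U\coloneqq(\Ex^2N)_*$ form a Quillen equivalence
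\[ F\colon\ssSet_\proj\rightleftarrows\sCat_\proj\colon U, \]
in which $U$ preserves and reflects weak equivalences and fibrations. The cofibrations of $\sCat_\proj$ are generated by the maps
\[ \Simp[n]\boxtimes c\Sd^2\partial\Simp[k]\to\Simp[n]\boxtimes c\Sd^2\Simp[k],\qquad n,k\geq0. \]
\end{cor}

\subsection{Cofibrations out of a double category}\label{sec:cof}

The second subdivision is what produces the collar.

\begin{lemma}\label{lem:cone}
For $k\geq0$, the category $P\coloneqq c\Sd^2\partial\Simp[k]$ is a poset, and the map $P\to c\Sd^2\Simp[k]$ is isomorphic to the inclusion $P\to\Cone(P)$.
\end{lemma}

\begin{proof}
The subdivision of an ordered simplicial complex is the nerve of its poset of faces. So $c\Sd^2\Simp[k]$ is the poset of non-empty chains of non-empty subsets of $[k]$, ordered by inclusion, and $P$ is the subposet of chains in which the full set $[k]$ does not occur. Let $\bot$ be the empty chain. Send a chain $\sigma$ to the pair $(\sigma\setminus\{[k]\},\varepsilon)\in P_\bot\times[1]$, where $\varepsilon=1$ if $[k]$ occurs in $\sigma$ and $\varepsilon=0$ otherwise. This is an order isomorphism onto the complement of $(\bot,0)$, and it carries $P$ to $P\times\{0\}$.
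\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The object $Y$ is a retract of an object built from $X$ by a transfinite composition of pushouts of generating cofibrations. Each such pushout takes a double category to a double category, by Lemma~\ref{lem:cone} and Proposition~\ref{prop:cell}. The limit stages and the retract are covered by Lemma~\ref{lem:criterion}. The last claim follows because the initial object of $\sCat$ is the empty double category.
\end{proof}

\section{Double categories as a model of \texorpdfstring{$(\infty,1)$}{(infinity,1)}-categories}\label{sec:model}

We treat an arbitrary localization of simplicial spaces in Section~\ref{sec:general}, and specialize to complete Segal spaces in Section~\ref{sec:CSS}.

\subsection{Arbitrary localizations}\label{sec:general}

By the \textbf{underlying $\infty$-category} of a model category, we mean its $\infty$-categorical localization at the weak equivalences. A functor that preserves weak equivalences descends to underlying $\infty$-categories, and a natural weak equivalence between such functors descends to a natural isomorphism.

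\begin{theorem}\label{thm:main}
Let $S$ be a set of maps in $\ssSet$, and let $\ssSet_S$ be the left Bousfield localization of $\ssSet_\proj$ at $S$. There is a left proper, combinatorial model structure $\DblCat_S$ on $\DblCat$ with the following properties.
\begin{rome}
\item The functor $(\Ex^2)_*\bN\colon\DblCat_S\to\ssSet_S$ is a right Quillen equivalence, and it preserves and reflects weak equivalences and fibrations.
\item The functor $\bN\colon\DblCat_S\to\ssSet_S$ preserves and reflects weak equivalences.
\item The functor $\bN$ induces an equivalence of underlying $\infty$-categories.
\end{rome}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:loc} to the Quillen equivalence $F\dashv U$ of Corollary~\ref{cor:proj}. This gives a left proper, combinatorial model category $\sCat_S$ with the same cofibrations as $\sCat_\proj$. By Theorem~\ref{thm:B}, Lemma~\ref{lem:criterion}, and Proposition~\ref{prop:restrict}, it restricts to a left proper, combinatorial model structure $\DblCat_S$.

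(i) The functor $(\Ex^2)_*\bN$ is the composite
\[ \DblCat_S\hookrightarrow\sCat_S\xrightarrow{\ U\ }\ssSet_S. \]
The inclusion has the stated properties by Proposition~\ref{prop:restrict}, and $U$ has them by Theorem~\ref{thm:loc} and Proposition~\ref{prop:loc}.

(ii) This follows from (i), since Kan's map gives a natural levelwise weak equivalence $\bN\bA\to U\bA$.

(iii) Let $Q$ be a cofibrant replacement functor for $\ssSet_\proj$. The functor $G\coloneqq FQ$ preserves levelwise weak equivalences. Its values are cofibrant in $\sCat_\proj$, so by Theorem~\ref{thm:B} it is a functor $\ssSet\to\DblCat$. For a simplicial space $X$ and a double category $\bA$, Proposition~\ref{prop:loc}\,(i) and Kan's map provide natural levelwise weak equivalences
\[ X\longleftarrow QX\longrightarrow UGX\longleftarrow\bN GX\qquad\text{and}\qquad G\bN\bA\longrightarrow GU\bA\longrightarrow\bA. \]
By the first zigzag and (ii), $G$ sends weak equivalences of $\ssSet_S$ to weak equivalences of $\DblCat_S$. The two zigzags then show that $G$ and $\bN$ induce inverse equivalences of underlying $\infty$-categories.
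\end{proof}

\begin{rem}
Property (i) determines the model structure. The four model structures of \cite{GM}, for simplicial spaces, Segal spaces, $(\infty,1)$-categories, and $\infty$-groupoids, satisfy (i) for suitable sets $S$. They are therefore instances of Theorem~\ref{thm:main}.
\end{rem}

\subsection{Complete Segal spaces}\label{sec:CSS}

Rezk's model structure \cite[Theorem 7.2]{Rezk} is the left Bousfield localization of the Reedy model structure on $\ssSet$ at a set $R$ of maps between levelwise discrete objects. This set consists of the spine inclusions and the inclusion of a point into the nerve of the free-standing isomorphism. It only remains to match the weak equivalences.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The Reedy model structure is left proper and combinatorial, and its weak equivalences are the levelwise ones. The identity is a left Quillen equivalence to it from $\ssSet_\proj$. By Proposition~\ref{prop:loc}\,(ii), the model structure $\ssSet_R$ has the same weak equivalences as the localization of the Reedy model structure at $Q(R)$. That localization is Rezk's, because the maps of $Q(R)$ are levelwise weakly equivalent to those of $R$. Hence $\ssSet_R$ and Rezk's model structure have the same weak equivalences, and so the same underlying $\infty$-category. Theorem~\ref{thm:main} with $S=R$ now gives the result.
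\end{proof}

\begin{thebibliography}{FPP08}

\bibitem[AR94]{AR}
J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem[Bar10]{Barwick}
C.~Barwick, \emph{On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. 12 (2010), no.~2, 245--320.

\bibitem[Bru15]{Bruckner}
R.~Bruckner, \emph{A model structure on the category of small acyclic categories}, arXiv:1508.00992, 2015.

\bibitem[CH15]{CH}
G.~Caviglia and G.~Horel, \emph{Rigidification of higher categorical structures}, arXiv:1511.01119, 2015.

\bibitem[Cis99]{CisinskiDwyer}
D.-C.~Cisinski, \emph{La classe des morphismes de Dwyer n'est pas stable par r\'etractes}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 40 (1999), 227--231.

\bibitem[Cis06]{Cisinski}
D.-C.~Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque 308, 2006.

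\bibitem[FL81]{FL}
R.~Fritsch and D.~M.~Latch, \emph{Homotopy inverses for nerve}, Math. Z. 177 (1981), 147--179.

\bibitem[FPP08]{FPP}
T.~M.~Fiore, S.~Paoli, and D.~Pronk, \emph{Model structures on the category of small double categories}, Algebr. Geom. Topol. 8 (2008), 1855--1959.

\bibitem[GJ99]{GJ}
P.~G.~Goerss and J.~F.~Jardine, \emph{Simplicial homotopy theory}, Progr. Math. 174, Birkh\"auser, 1999.

\bibitem[GM24]{GM}
L.~Guetta and L.~Moser, \emph{Double categorical model of $(\infty,1)$-categories}, arXiv:2412.15715, 2024.

\bibitem[Hir03]{Hirschhorn}
P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, American Mathematical Society, 2003.

\bibitem[Hor15]{Horel}
G.~Horel, \emph{A model structure on internal categories in simplicial sets}, Theory Appl. Categ. 30 (2015), 704--750; arXiv:1403.6873.

\bibitem[Hov99]{Hovey}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, American Mathematical Society, 1999.

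\bibitem[Rap10]{Raptis}
G.~Raptis, \emph{Homotopy theory of posets}, Homology Homotopy Appl. 12 (2010), no.~2, 211--230.

\bibitem[Rez01]{Rezk}
C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001), 973--1007.

\bibitem[Sch19]{Schwede}
S.~Schwede, \emph{Categories and orbispaces}, Algebr. Geom. Topol. 19 (2019), 3171--3215; arXiv:1810.06632.

\bibitem[Tho80]{Thomason}
R.~W.~Thomason, \emph{Cat as a closed model category}, Cahiers Topologie G\'eom. Diff\'erentielle 21 (1980), 305--324.

\end{thebibliography}

\end{document}
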